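\documentclass[twoside, a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[ ]{Glasner property for polynomial matrices via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasner proved that every infinite subset of $\bT=\bR/\bZ$ has arbitrarily dense integer dilates. Bulinski and Fish determined which integer polynomial matrices have the analogous property on $\bT^d$, and showed that polynomially many points then suffice. We give a short, self-contained proof of their theorem. It rests on an extension of Bessel's inequality to polynomial phases, obtained by induction from the Cauchy--Schwarz inequality. It needs no equidistribution theorem, no bound for complete exponential sums, and no distinction between rational and irrational points. We also shorten the deduction of the uniform Glasner property for unipotently generated groups. If Hua's bound is admitted, the same argument improves the exponents of Bulinski--Fish and of Shparlinski.
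\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

Glasner \cite{Glasner} discovered in 1979 that an infinite set $Y\subset\bT=\bR/\bZ$ can be made as dense as one likes by multiplying it by a suitable integer. Berend--Peres \cite{BP} and Alon--Peres \cite{AP} showed that the multiplier can be found among the values of any non-constant integer polynomial, and that large finite sets behave in the same way. Kelly--L\^e \cite{KL} took up the question for polynomial matrices acting on $\bT^d$ and obtained density in translates of subtori. We are concerned with density in the whole torus, which we equip with the Euclidean metric (the choice of norm affects only constants).

\begin{mydef}
A set $S\subset M_{d\times d}(\bZ)$ is \textit{Glasner} if, whenever $\epsilon>0$ and $Y\subset\bT^d$ is infinite, one of the sets $sY$ with $s\in S$ is $\epsilon$-dense in $\bT^d$. It is \textit{$k(\epsilon)$-uniformly Glasner} if this conclusion already holds when $|Y|>k(\epsilon)$.
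\end{mydef}

Our purpose is to give a simpler proof of the main theorem of \cite{BF}.

\begin{thm}[Bulinski--Fish, Theorem 1.4 and Remark 1.5 in \cite{BF}]\label{thm: main}
For $A(x)\in M_{d\times d}(\bZ[x])$, each of the following implies the others.
\begin{enumerate}
\item\label{c: fleeing} The polynomial $v\cdot(A(x)-A(0))w$ is non-zero whenever $v,w\in\bZ^d\setminus\{0\}$.
\item\label{c: uniform} There are $c_1,c_2>0$ for which $\{A(n)~|~n\in\bZ\}$ is $c_1\epsilon^{-c_2}$-uniformly Glasner.
\item\label{c: glasner} The set $\{A(n)~|~n\in\bZ\}$ is Glasner.
\end{enumerate}
\end{thm}

The substance lies in $(\ref{c: fleeing})\implies(\ref{c: uniform})$. The proof in \cite{BF} follows the second moment method of Alon--Peres. An inequality of Barton--Montgomery--Vaaler \cite{BMV} leads to a sum over pairs $y,y'\in Y$. Irrational differences $y-y'$ are removed by Weyl's equidistribution theorem. Rational ones are handled by Hua's bound, after a common divisor has been controlled with the Smith normal form, and the pairs are then counted by denominator. The later arguments of Shparlinski \cite{Sh} and Bulinski--Fish \cite{BF2} have the same structure. The recent criterion of Fish--Sanadhya \cite{FS} is also based on pairs, and gives the qualitative Glasner property.

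We use none of these steps and look at one point of $Y$ at a time. If no $A(n)Y$ is $\epsilon$-dense, then each $A(n)Y$ misses a ball, say with centre $z_n$. The orbit of each $y\in Y$ avoids this moving ball, so some character of $A(n)y$ correlates with the same character of $z_n$. The former is a polynomial phase in $n$, while the latter does not depend on $y$. But a fixed bounded sequence correlates with only a few polynomial phases. In degree one this is Bessel's inequality, and Proposition~\ref{prop: bessel} obtains the general case by a short induction. Hence $Y$ is small.

Section~\ref{sec: proof} contains the entire proof. To describe the resulting constants, write
$$A(x)=A_0+A_1x+\cdots+A_Dx^D,$$
and let $H$ be the largest absolute value of an entry of $A_1,\ldots,A_D$. We obtain $c_1=C_{d,D}H^d$ and $c_2=d(6\cdot2^D-2D-7)$. The exponential growth in $D$ is the price of using no arithmetic. If one is willing to quote the theorems of Weyl and Hua, as the earlier proofs do, then replacing a single inequality gives the following.

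\begin{thm}\label{thm: sharp}
If $A(x)$ satisfies condition (\ref{c: fleeing}), then $\{A(n)~|~n\in\bZ\}$ is $k(\epsilon)$-uniformly Glasner for
$$k(\epsilon)=C_{d,D}\,H^d\,\epsilon^{-d(d+1)D-3d}.$$
\end{thm}

\begin{remark}
This contains the effective bounds of \cite[Theorem 2.8]{BF} and \cite[Theorem 1.1]{Sh}, which are, up to constants,
$$H^{d(d+1)}\epsilon^{-2d(d+1)D-d(d+1)-o(1)}\quad\text{and}\quad H^{(3d+1)/2+o(1)}\epsilon^{-d(2d+1)D-(7d+1)/2-o(1)}.$$
For $d=1$ the exponent $2D+o(1)$ of Alon--Peres remains better. The power $H^d$ is optimal, since $NA(x)$ sends all $N^d$ of the $N$-torsion points of $\bT^d$ to $0$.
\end{remark}

The principal application of Theorem~\ref{thm: main} in \cite{BF} is to group actions.

\begin{thm}[Bulinski--Fish, Theorem 1.7 in \cite{BF}]\label{thm: unipotent}
Let $d>1$. A subgroup $\Gamma\leq\operatorname{SL}_d(\bZ)$ that is generated by unipotent elements and is irreducible on $\bR^d$ is $c_1\epsilon^{-c_2}$-uniformly Glasner for some $c_1,c_2>0$.
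\end{thm}

As in \cite{BF}, we deduce this by finding a suitable polynomial matrix with values in $\Gamma$. Lagrange interpolation takes the place of their analysis of balls in the Cayley graph.

Several ideas below come from elsewhere. Detecting an empty ball by a Fourier series is standard in this subject. The easy direction of Theorem~\ref{thm: main}, and the use of a $d\times d$ minor to exploit condition (\ref{c: fleeing}), are from \cite{BF}. The link between the Fourier--Bohr spectrum of a sequence and distribution modulo one is classical, see Mend\`es France \cite{MF}. Lowering the degree by differencing is the method of Weyl and van der Corput, see \cite[Section 4]{GT} for a quantitative account. That a bounded sequence correlates with few polynomial phases is a familiar large sieve principle, used for example in \cite{MRTTZ}. Proposition~\ref{prop: bessel} can also be read as a crude restriction estimate for the moment curve, of the kind studied over $\bZ/N\bZ$ by Hickman--Wright \cite{HW}. Our contribution is the direct proof of this form of the principle and the observation that Theorem~\ref{thm: main} follows from it at once.

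\section{Bessel's inequality implies Glasner property}\label{sec: proof}

The implication $(\ref{c: uniform})\implies(\ref{c: glasner})$ is trivial. We first dispose of the necessity of condition (\ref{c: fleeing}).

\begin{proof}[Proof of $(\ref{c: glasner})\implies(\ref{c: fleeing})$ in Theorem~\ref{thm: main}]
Let $v,w\in\bZ^d\setminus\{0\}$ be such that $v\cdot A(x)w$ is a constant $c$. The image $Y$ of $\{tw~|~t\in\bR,\ |ct|\leq 1/4\}$ in $\bT^d$ is infinite. Every $A(n)Y$ misses the non-empty open set of those $z\in\bT^d$ with $v\cdot z\in(1/4,3/4)$ modulo $1$. So (\ref{c: glasner}) fails.
\end{proof}

To avoid passing to subsequences, we fix a non-principal ultrafilter $\omega$ on $\bN$ and define the mean of a bounded sequence $u:\bN\to\bC$ by
$$\bE_n u(n)=\lim_{N\to\omega}\frac1N\sum_{n=1}^Nu(n).$$
This mean is linear, positive and shift invariant, and $|\bE_nu(n)|\leq\sup|u|$. The form $\bE_nu(n)\overline{v(n)}$ is positive semidefinite, so the inequalities of Cauchy--Schwarz and Bessel hold for it. With $e(t)=\exp(2\pi it)$, the sequences $e(tn)$, $t\in\bT$, are orthonormal, as one sees by summing a geometric series.

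We also recall that a non-singular matrix $T\in M_{r\times r}(\bZ)$ acts on $\bT^r$ as a $|\det T|$-to-one map, its kernel being $T^{-1}\bZ^r/\bZ^r$. A sum of non-negative terms over a torus means the supremum of its finite subsums. Constants implied by $\ll$ depend only on $d$ and $D$.

\begin{lemma}[van der Corput]\label{lemma: vdc}
If $|u|\leq1$, then there is an integer $h\geq1$ such that
$$|\bE_nu(n)|^2\leq\frac2h\qquad\text{and}\qquad|\bE_nu(n)|^2\leq2\,\big|\bE_nu(n+h)\overline{u(n)}\big|.$$
\end{lemma}

\begin{proof}
We may assume that $\eta=|\bE_nu(n)|^2$ is positive. Put $N=\lceil2/\eta\rceil\geq2$. By shift invariance and Cauchy--Schwarz,
$$\eta=\Big|\bE_n\frac1N\sum_{i=1}^Nu(n+i)\Big|^2\leq\frac1{N^2}\sum_{i,j=1}^N\bE_nu(n+i)\overline{u(n+j)}\leq\frac1N+\max_{1\leq h<N}\big|\bE_nu(n+h)\overline{u(n)}\big|.$$
As $1/N\leq\eta/2$ and $N-1<2/\eta$, any $h$ attaining the maximum will do.
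\end{proof}

For $\alpha\in\bT^D$ and a bounded sequence $b$, put
$$f_\alpha(n)=\alpha_1n+\cdots+\alpha_Dn^D\qquad\text{and}\qquad S_b(\alpha)=\bE_n\,b(n)e(f_\alpha(n)).$$

\begin{prop}[Bessel's inequality for polynomial phases]\label{prop: bessel}
For each $D\geq1$ there are constants $p_D\geq2$ and $C_D$ such that every sequence $b$ with $|b|\leq1$ satisfies
$$\sum_{\alpha\in\bT^D}|S_b(\alpha)|^{p_D}\leq C_D.$$
\end{prop}

\begin{proof}
For $D=1$ this is Bessel's inequality, with $p_1=2$ and $C_1=1$. Let $D\geq2$, assume the result for $D-1$, and put $p=p_{D-1}$. Write $\alpha=(t,\beta)$ with $t=\alpha_1$ and $\beta=(\alpha_2,\ldots,\alpha_D)$. Bessel's inequality for the sequence $b(n)e(f_{(0,\beta)}(n))$ gives
\begin{equation}\label{eq: linear}
\sum_{t\in\bT}|S_b(t,\beta)|^2\leq1\qquad\text{for every }\beta\in\bT^{D-1}.
\end{equation}
For $h\geq1$ the binomial theorem gives
$$f_\alpha(n+h)-f_\alpha(n)=f_\alpha(h)+f_{T_h\beta}(n),$$
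where $T_h$ is a triangular integer matrix of size $D-1$ with diagonal entries $2h,3h,\ldots,Dh$. In particular $T_h$ is $D!\,h^{D-1}$-to-one on $\bT^{D-1}$.

Put $b_h(n)=b(n+h)\overline{b(n)}$. Lemma~\ref{lemma: vdc}, applied to $u(n)=b(n)e(f_\alpha(n))$, provides an $h$ with
$$|S_b(t,\beta)|^2\leq2/h\qquad\text{and}\qquad|S_b(t,\beta)|^2\leq2|S_{b_h}(T_h\beta)|.$$
Raise these to the powers $D+1$ and $p$ respectively and multiply. Whatever the value of $h$, we get, with $r=p+D+1$,
$$|S_b(t,\beta)|^{2r}\leq2^r\sum_{h=1}^\infty h^{-D-1}|S_{b_h}(T_h\beta)|^p.$$
The right side does not depend on $t$. Multiply by $|S_b(t,\beta)|^2$, sum over $t$ using (\ref{eq: linear}), and then sum over $\beta$ using the induction hypothesis for $b_h$:
$$\sum_{t,\beta}|S_b(t,\beta)|^{2r+2}\leq2^r\sum_{h=1}^\infty h^{-D-1}\sum_{\beta}|S_{b_h}(T_h\beta)|^p\leq2^rD!\,C_{D-1}\sum_{h=1}^\infty h^{-2}.$$
Thus we may take $p_D=2r+2=2p_{D-1}+2D+4$, that is, $p_D=6\cdot2^D-2D-8$.
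\end{proof}

\begin{corol}\label{corol: orbits}
Let $A(x)$ satisfy condition (\ref{c: fleeing}) and let $p=p_D$. Then
\begin{equation}\label{eq: key}
\sum_{y\in\bT^d}\big|\bE_n\,b(n)e(m\cdot A(n)y)\big|^p\ll(H\|m\|)^d\qquad\text{for all }m\in\bZ^d\setminus\{0\}\text{ and }|b|\leq1.
\end{equation}
\end{corol}

\begin{proof}
Let $L_m$ be the $D\times d$ integer matrix with rows $m^tA_1,\ldots,m^tA_D$. Since $m\cdot A(n)y=m\cdot A_0y+f_{L_my}(n)$, the summand equals $|S_b(L_my)|^p$. Condition (\ref{c: fleeing}) says that $L_m$ annihilates no non-zero integer vector, so $L_m$ has a non-zero $d\times d$ minor. The absolute value of this minor is $\ll(H\|m\|)^d$, and it bounds the size of every fibre of $L_m:\bT^d\to\bT^D$. Now apply Proposition~\ref{prop: bessel}.
\end{proof}

The next theorem, with $p=p_D$, gives $(\ref{c: fleeing})\implies(\ref{c: uniform})$ and so completes the proof of Theorem~\ref{thm: main}.

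\begin{thm}\label{thm: quantitative}
Suppose that (\ref{eq: key}) holds with an exponent $p\geq1$ depending only on $d$ and $D$. If $\epsilon>0$ and $Y\subset\bT^d$ are such that $A(n)Y$ is not $\epsilon$-dense for any $n\in\bN$, then
$$|Y|\ll H^d\epsilon^{-d(p+1)}.$$
\end{thm}

\begin{proof}
The hypothesis passes to subsets, so we may assume that $Y$ is finite. For each $n$ choose $z_n\in\bT^d$ at distance at least $\epsilon$ from $A(n)Y$. Fix, once for each $d$, a smooth function $\phi$ on $\bR^d$ of integral $1$ that is supported in the open unit ball. The smooth function
$$F(z)=\sum_{l\in\bZ^d}\epsilon^{-d}\phi\Big(\frac{z+l}{\epsilon}\Big)=1+\sum_{m\in\bZ^d\setminus\{0\}}\widehat\phi(\epsilon m)e(m\cdot z)$$
on $\bT^d$ vanishes outside the open $\epsilon$-ball about $0$. Hence $F(A(n)y-z_n)=0$ for all $n\in\bN$ and $y\in Y$. The Fourier series converges uniformly, so we may apply $\bE_n$ term by term to obtain
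$$1\leq\sum_{m\neq0}|\widehat\phi(\epsilon m)|\,\big|\bE_n\,e(-m\cdot z_n)e(m\cdot A(n)y)\big|\qquad\text{for every }y\in Y.$$
Take the $\ell^p(Y)$ norm of both sides. By the triangle inequality, (\ref{eq: key}) with $b(n)=e(-m\cdot z_n)$, and the rapid decay of $\widehat\phi$,
\[
|Y|^{1/p}\ll\sum_{m\neq0}|\widehat\phi(\epsilon m)|\,(H\|m\|)^{d/p}\ll\Big(\frac H\epsilon\Big)^{d/p}\sum_{m\neq0}(1+\epsilon\|m\|)^{-d-1}\ll\Big(\frac H\epsilon\Big)^{d/p}\epsilon^{-d}.\qedhere
\]
\end{proof}

\section{Applications to unipotent generators and to explicit exponents}

\subsection{Interpolating by products of unipotents}

Let $\Gamma\leq\operatorname{SL}_d(\bZ)$ be generated by unipotent elements.

\begin{lemma}\label{lemma: interpolation}
For any $\gamma_0,\ldots,\gamma_r\in\Gamma$ there is $B(x)\in M_{d\times d}(\bQ[x])$ with $B(\bZ)\subset\Gamma$ and $B(i)=\gamma_i$ for $0\leq i\leq r$.
\end{lemma}

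\begin{proof}
For unipotent $u$, the polynomial $u^x=\sum_{j=0}^{d-1}\binom xj(u-I)^j$ takes the value $u^n$ at each $n\in\bZ$. Write $\gamma_i$ as a product of unipotent elements of $\Gamma$ and replace each factor $u$ by $u^x$. This gives a polynomial matrix $P_i(x)$ with $P_i(\bZ)\subset\Gamma$, $P_i(0)=I$ and $P_i(1)=\gamma_i$. The polynomial $\ell_i(x)=\binom xi\binom{r-x}{r-i}$ maps $\bZ$ to $\bZ$, equals $1$ at $i$, and vanishes at the other points of $\{0,\ldots,r\}$. Take $B(x)=P_0(\ell_0(x))\cdots P_r(\ell_r(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: unipotent}]
Choose $\gamma_0,\ldots,\gamma_r\in\Gamma$ whose affine hull in $M_{d\times d}(\bR)$ contains $\Gamma$, and take $B(x)$ from Lemma~\ref{lemma: interpolation}. Let $N$ be a common denominator of its coefficients. As $B(0)$ is integral, $A(x)=B(Nx)$ has integer coefficients, and $A(\bZ)\subset\Gamma$. By Theorem~\ref{thm: main} it suffices to check condition (\ref{c: fleeing}).

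Suppose that $v\cdot A(x)w$ is constant for some non-zero $v,w$. Then so is $v\cdot B(x)w$. Hence $\gamma\mapsto v\cdot\gamma w$ is constant on $\{\gamma_0,\ldots,\gamma_r\}$, and therefore on $\Gamma$. The span of $\{\gamma w-\gamma'w~|~\gamma,\gamma'\in\Gamma\}$ is thus a $\Gamma$-invariant subspace orthogonal to $v$, and by irreducibility it is zero. But then $\Gamma$ fixes $w$, which contradicts irreducibility because $d>1$.
\end{proof}

\subsection{Lowering the exponent via Hua's bound}

This subsection is needed only for Theorem~\ref{thm: sharp}. We quote two classical results.

\begin{thm}[Weyl \cite{Weyl}; Hua, see Theorem 7.1 in \cite{Vaughan}]\label{thm: WH}
Let $\alpha\in\bT^D$. If some $\alpha_j$ is irrational, then $\frac1N\sum_{n=1}^Ne(f_\alpha(n))\to0$. If $\alpha$ has finite order $q$ in $\bT^D$, then for every $\delta>0$
$$\Big|\frac1q\sum_{n=1}^qe(f_\alpha(n))\Big|\leq C_{D,\delta}\,q^{\delta-1/D}.$$
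\end{thm}

These results concern only the constant sequence $b=1$. We pass to general $b$ by the Hardy--Littlewood majorant property of even exponents \cite{HL}, and include the argument.

\begin{proof}[Proof of Theorem~\ref{thm: sharp}]
Let $p=2s$ be the least even integer greater than $(d+1)D$. Then $d(p+1)\leq d(d+1)D+3d$, so by Theorem~\ref{thm: quantitative} it suffices to prove (\ref{eq: key}) for this $p$. Fix $m\neq0$ and let $L_m$ be as in the proof of Corollary~\ref{corol: orbits}. Using a non-zero $d\times d$ minor of $qL_m$, we see that the number of $y\in\bT^d$ with $qL_my=0$ is $\ll(qH\|m\|)^d$. Since $p/D>d+1$, Theorem~\ref{thm: WH} with a small enough $\delta=\delta(d,D)$ gives
\begin{equation}\label{eq: unweighted}
\sum_{y\in\bT^d}|S_1(L_my)|^p\ll(H\|m\|)^d\sum_{q=1}^\infty q^{d+p\delta-p/D}\ll(H\|m\|)^d.
\end{equation}

Now let $G$ be the compact group of all characters of the discrete group $\bT^d$, and let $g_n\in G$ be the character $y\mapsto e(f_{L_my}(n))$. For $|b|\leq1$, the Riesz representation theorem gives a complex Radon measure $\nu_b$ on $G$ with
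$$\int\psi\,d\nu_b=\bE_n\,b(n)\psi(g_n)\qquad\text{for }\psi\in C(G).$$
Its Fourier coefficients are $\int g(y)\,d\nu_b(g)=S_b(L_my)$. From $|\int\psi\,d\nu_b|\leq\int|\psi|\,d\nu_1$ we get $|\nu_b|\leq\nu_1$, and so the $s$-fold convolutions satisfy $|\nu_b^{*s}|\leq\nu_1^{*s}$. By (\ref{eq: unweighted}) the Fourier coefficients of $\nu_1^{*s}$ are square summable, so this measure has a density $\rho\in L^2(G)$ with respect to Haar probability measure. Therefore $\nu_b^{*s}$ has a density of modulus at most $\rho$, and Plancherel's theorem yields
$$\sum_{y\in\bT^d}|S_b(L_my)|^{2s}\leq\|\rho\|_2^2=\sum_{y\in\bT^d}|S_1(L_my)|^{2s}.$$
Together with (\ref{eq: unweighted}), this proves (\ref{eq: key}).
\end{proof}

\end{document}
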